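# A Short Proof of the EPTAS for Cardinality Constrained Multiple Knapsack

Claude

*Autonomous unpublished manuscript*

## Abstract

In [APPROX 2024], Doron-Arad, Kulik and Shachnai gave a randomized efficient polynomial time approximation scheme (EPTAS) for Uniform Cardinality Constrained Multiple Knapsack. They showed that iterative randomized rounding of the configuration LP is near optimal when there are many bins, and used a second algorithm when there are few.

We give a short, elementary proof that the problem has a *deterministic* EPTAS. One algorithm handles every number of bins, and it uses neither the configuration LP nor probability. The valuable items can be restricted in advance to a set whose size is linear in the number of bins. A single linear grouping of this set then serves all solutions at once.

The same tools, together with Chebyshev's inequality, also give a short proof of the theorem on iterative randomized rounding. The number of bins it requires drops from doubly to singly exponential in the inverse error.

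## 1 Introduction

In a separable assignment problem, items are placed in bins, each bin has its own packing constraint, and the total value of the placed items is to be maximized. We study the variant called **Uniform Cardinality Constrained Multiple Knapsack** (CMK). Every item has a weight and a value, and each of $m$ identical bins can hold at most $k$ items of total weight at most $1$.

Doron-Arad, Kulik and Shachnai [8] proved that CMK has a randomized EPTAS. For large $m$, their algorithm repeatedly solves a configuration LP and samples a few bins from its solution. The analysis combines concentration bounds for self-bounding functions with a *linear structure*, an approximate description of the configuration polytope that is built in three phases. Small $m$ requires a different algorithm with its own analysis. This suggests the following question.

> *How much of this machinery does an EPTAS for CMK need?*

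We show that linear grouping and the rounding of one assignment LP suffice.

### 1.1 Related Work

Without the cardinality constraint, CMK is multiple knapsack with identical bins, for which Kellerer [13] gave a PTAS. Caprara, Kellerer and Pferschy [4] treated the case in which values equal weights. Chekuri and Khanna [6] obtained a PTAS for arbitrary capacities, and Jansen [12] improved it to an EPTAS. Unless P = NP, there is no FPTAS even for two bins [4, 6].

For CMK, the framework of Fleischer et al. [11] gives the ratio $1-1/e$, and the algorithm of Cohen, Kulik and Shachnai [7] gives about $0.653$. The paper [8] also sketches a PTAS based on [6] and on the scheme of Epstein and Levin [9] for bin packing with cardinality constraints. Its enumeration is too slow for an EPTAS. We know of no EPTAS for CMK other than that of [8].

### 1.2 Our Results

Our main result is the EPTAS of [8, Theorem 1.2], without randomization.

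**Theorem 1.1.** *There is a deterministic algorithm that, given a CMK instance $\mathcal I$ and $\varepsilon\in(0,1)$, finds a solution of value at least $(1-\varepsilon)\mathrm{OPT}$ in time $\exp(\exp(O(\varepsilon^{-4})))\cdot|\mathcal I|^{O(1)}$.*

The running time bound obtained in [8] is triply exponential in a power of $1/\varepsilon$. Our proof uses no outside result except that an optimal basic solution of a linear program can be found in polynomial time.

The other theorem of [8] concerns iterative randomized rounding itself. Theorem 1.1 does not depend on it, but our tools prove it as well.

**Theorem 1.2.** *Let $1/\delta\ge 10$ be an integer and let $m\ge\exp(\delta^{-5})$. Iterative randomized rounding with step $\delta$ (Algorithm 2) runs in time $(|\mathcal I|/\delta)^{O(1)}$ and returns a solution of expected value at least $(1-12\delta\ln(e/\delta))\mathrm{OPT}$.*

*In particular, if $\varepsilon\in(0,0.1)$ and $m\ge\exp(\varepsilon^{-30})$, then with step $\delta=1/\lfloor\varepsilon^{-6}\rfloor$ it returns a $(1-\varepsilon)$-approximate solution with probability at least $1/2$, in time $(|\mathcal I|/\varepsilon)^{O(1)}$.*

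For comparison, the analysis behind [8, Theorem 1.1] gives the expected ratio $1-300\sqrt\delta$ for step $\delta$, assuming $m>\exp(\exp(\delta^{-30}))$.

### 1.3 Technical Overview

**The Algorithm.** We may use $O(\delta m)$ extra bins, since keeping the best $m$ bins at the end loses only an $O(\delta)$ fraction of the value. Call an item *cheap* if its value is below roughly $\delta\cdot\mathrm{OPT}/m$. Cheap items can be added last by an LP, at a loss of two items per bin.

Among the other items, only the lightest few of each value class matter. This leaves an explicit set $K$ of $O(m/\delta^2)$ candidates. As long as a single bin can hold very many candidates, we pack such a bin as an extra bin. We then apply linear grouping to the remaining candidates.

The number of bin types now depends only on $\delta$. It is enough to guess the number of bins of each type approximately.

**Technical Contribution.** The ingredients are classical.

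- Keeping the lightest items of each value class is standard for knapsack [15].
- Selecting few relevant items and then grouping them follows the schemes for identical bins in [4, 13]. Discarding the least valuable bins is used in [6].
- Linear grouping is due to [10], and the count of fractional items in a basic solution is the argument of [16].
- Filling residual weight and cardinality by an LP appears in [9]. The few-bins algorithm of [8] uses the same division by value and the same LP as ours.

Our contribution is to combine these so that the enumeration does not depend on $m$. The extra bins number $O(\delta m)$ with no additive constant, so small $m$ needs no separate treatment.

For Theorem 1.2 we keep the plan of [8], which builds on [1, 2, 14]: follow a scaled copy of an optimal solution and control a few linear functions of it. Our functions are analogous to those of the weak linear structure in [8], and our thinned sets are an integral version of its reweighted vectors.

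The main saving there is Lemma 2.2. After a few configurations are removed greedily, no configuration carries much of a given linear function. This replaces the refinement phase of [8]. A similar condition is imposed on the objective function in [7].

### 1.4 Organization

Section 2 fixes notation. Section 3 presents the EPTAS and states its lemmas, and Section 4 proves them, which completes Theorem 1.1. Section 5 proves Theorem 1.2.

## 2 Preliminaries

An instance is $\mathcal I=(I,w,v,m,k)$, with rational weights $w:I\to[0,1]$, rational values $v\ge0$, and positive integers $m,k$. Its encoding size is $|\mathcal I|$, and $n=|I|$. For a function $u$ on $I$ we write $u(S)=\sum_{i\in S}u(i)$, and $\mathbf 1_S$ is the indicator function of $S$.

A *configuration* is a set $C\subseteq I$ with $|C|\le k$ and $w(C)\le1$. For a real $t$, a set *fits in $t$ bins* if it is a union of at most $t$ configurations. These can be taken disjoint, since subsets of configurations are configurations.

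Let $\mathrm{OPT}(S,\ell)$ be the largest value of a subset of $S$ that fits in $\ell$ bins, and let $\mathrm{OPT}=\mathrm{OPT}(I,m)$. We assume $m\le n$ and $\mathrm{OPT}>0$, as otherwise the problem is trivial. An EPTAS finds a solution of value at least $(1-\varepsilon)\mathrm{OPT}$ in time $f(1/\varepsilon)\cdot|\mathcal I|^{O(1)}$.

Throughout, $1/\delta\ge10$ is an integer, and
$$L=2\delta^{-3},\qquad P=(L+1)^L .$$

**Observation 2.1.** *If $Q$ is partitioned into at most $t$ bins and $\ell\le t$ is a positive integer, then the $\ell$ most valuable bins (all of them, if there are fewer) have total value at least $(\ell/t)\,v(Q)$.*

**Lemma 2.2 (Peeling).** *Let $u:I\to\mathbb R_{\ge0}$ and $t>0$. There is a set $X$ that fits in $t$ bins such that $u(C\setminus X)\le u(I)/t$ for every configuration $C$. If $u=\mathbf 1_K$, then such a set $X\subseteq K$ and its packing can be found in polynomial time.*

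*Proof.* Start with $X=\emptyset$. While some configuration $C$ disjoint from $X$ has $u(C)>u(I)/t$, add $C$ to $X$. The added configurations are disjoint, so there are at most $t$ of them. For $u=\mathbf 1_K$, it suffices in each step to try the $\lfloor |K|/t\rfloor+1$ lightest items of $K\setminus X$, if that many remain. ∎

## 3 The Algorithm

The algorithm describes a bin by the number of items it takes from each of a few groups.

**Definition 3.1.** A *grouping* of $K\subseteq I$ is a partition $X,G_1,\dots,G_L$ of $K$, with empty parts allowed. Let $\omega_g$ be the largest weight in $G_g$, or $0$ if $G_g=\emptyset$. A *type* is a vector $p\in\{0,\dots,L\}^L$ such that
$$c_p:=1-\sum_g p_g\,\omega_g\ge0\qquad\text{and}\qquad k_p:=k-\sum_g p_g\ge0 .$$
A *bin of type $p$* has $p_g$ slots for items of $G_g$, for each $g$. Slots may stay empty. In addition, the bin may hold at most $k_p$ items of $I\setminus K$ of total weight at most $c_p$.

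There are at most $P$ types, and the content of a typed bin is always a configuration. The algorithm uses two subroutines.

**Lemma 3.2 (Grouping).** *Given $K\subseteq I$ with $|K|\le L\delta m$, one can compute in time $(|\mathcal I|/\delta)^{O(1)}$ a grouping of $K$ and a packing of $X$ in at most $\delta m$ bins, with the following property. For every $Q\subseteq I$ that fits in $m$ bins, the set $Q\setminus X$ can be partitioned into at most $(1+\delta)m$ typed bins.*

Let $Z\subseteq I\setminus K$, and consider $M$ bins of types $p(1),\dots,p(M)$. A *fractional assignment* of $Z$ is a vector $z\ge0$ with
$$\sum_{b=1}^M z_{ib}\le1\quad(i\in Z),\qquad \sum_{i\in Z}w(i)z_{ib}\le c_{p(b)},\quad \sum_{i\in Z}z_{ib}\le k_{p(b)}\quad(1\le b\le M).\tag{1}$$
Its value is $\sum_{i,b}v(i)z_{ib}$.

**Lemma 3.3 (Assignment).** *Suppose $v(i)\le\theta$ for all $i\in Z$. One can find in polynomial time an integral assignment whose value is at least the largest value of a fractional assignment, minus $2M\theta$.*

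---

**Algorithm 1: Group and Fill**

For each $B\in\{2^a\cdot\max_i v(i)\;:\;a=0,1,\dots,\lceil\log_2 n\rceil\}$:

1. Let $\theta=\delta B/m$ and $Z=\{i: v(i)<\theta\}$. For $r=0,1,\dots$ let
$$V_r=\{i:(1+\delta)^r\theta\le v(i)<(1+\delta)^{r+1}\theta\}.$$
Form $K$ by taking the $\left\lfloor \frac{m}{\delta(1+\delta)^r}\right\rfloor$ lightest items of each $V_r$, or all of $V_r$ if it has fewer.
2. Compute a grouping $X,G_1,\dots,G_L$ of $K$ by Lemma 3.2.
3. Let $s=\lfloor\delta m/P\rfloor+1$. For each vector $(m_p)$ of non-negative multiples of $s$, indexed by the types, with $\sum_p m_p\le(1+2\delta)m$:
   - (a) Open $m_p$ bins of each type $p$. For each $g$, fill as many slots as possible with the most valuable items of $G_g$.
   - (b) Add items of $Z$ to these bins by Lemma 3.3.
   - (c) Add the bins that pack $X$, and record the $m$ most valuable of all the bins.

Return the best recorded solution.

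---

**Main Lemmas.** Every recorded solution is feasible. The next lemma shows that Step 2 is legitimate and that little is lost by ignoring the items outside $K\cup Z$.

**Lemma 3.4.** *In every iteration $|K|\le L\delta m$. If $B\ge\mathrm{OPT}$, then some $Q\subseteq K\cup Z$ fits in $m$ bins and has $v(Q)\ge(1-\delta)\mathrm{OPT}$.*

**Lemma 3.5.** *Algorithm 1 returns a solution of value at least $(1-9\delta)\mathrm{OPT}$ in time $(2P/\delta)^{O(P)}\cdot|\mathcal I|^{O(1)}$.*

Since $P=\exp(O(\delta^{-4}))$, Theorem 1.1 follows from Lemma 3.5 with $\delta=1/\lceil10/\varepsilon\rceil$.

## 4 The Analysis

### 4.1 The proof of Lemma 3.2

Obtain $X$ from Lemma 2.2 with $u=\mathbf 1_K$ and $t=\delta m$. Every configuration disjoint from $X$ then contains at most $L$ items of $K$.

Let $h=\lfloor\delta m\rfloor$. Sort $K\setminus X$ by non-increasing weight and cut it into consecutive groups of $h+1$ items, the last possibly smaller. As $|K|<L(h+1)$, at most $L$ groups arise. Call $\omega_g$ the *rounded weight* of the items of $G_g$.

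Take a partition of $Q\setminus X$ into at most $m$ configurations, and let $a_1,a_2,\dots$ be its items from $K$, in the sorted order. Move each $a_r$ with $r\le h$ to a new bin of its own. Move each $a_r$ with $r>h$ to the former place of $a_{r-h}$. (If $h=0$, nothing moves.)

In the sorted order of $K\setminus X$, the first item of the group of $a_r$ is at most $h$ positions before $a_r$, while $a_{r-h}$ is at least $h$ positions before $a_r$. So the rounded weight of $a_r$ is at most $w(a_{r-h})$.

Hence each resulting bin $D$ has at most $k$ items, and has weight at most $1$ even after rounding. In particular, $D$ is a configuration disjoint from $X$, so $|D\cap K|\le L$. Thus $D$ is a bin of type $(|D\cap G_g|)_g$. There are at most $m+h\le(1+\delta)m$ bins. ∎

### 4.2 The proof of Lemma 3.3

Add a slack variable to each of the $|Z|+2M$ constraints in (1), and compute a basic solution of maximum value. It has at most $|Z|+2M$ positive variables.

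For each item $i$, the variables $z_{i1},\dots,z_{iM}$ and the slack of $i$ sum to $1$, so at least one of them is positive. Therefore, for all but at most $2M$ items, exactly one of them is positive, and it equals $1$. Deleting the exceptional items leaves an integral assignment and loses at most $2M\theta$. ∎

### 4.3 The proof of Lemma 3.4

Summing over the value classes,
$$|K|\le\frac m\delta\sum_{r\ge0}(1+\delta)^{-r}=\frac{(1+\delta)m}{\delta^2}\le L\delta m .$$

Let $B\ge\mathrm{OPT}$. An optimal solution contains at most $\frac{B}{(1+\delta)^r\theta}=\frac{m}{\delta(1+\delta)^r}$ items of $V_r$. For all $r$ and $j$, replace its $j$-th lightest item from $V_r$ by the $j$-th lightest item of the whole class $V_r$, which lies in $K$. No weight increases, and each value falls by a factor of at most $1+\delta$. The resulting set $Q$ is as required. ∎

### 4.4 Approximation Ratio and Running Time (Proof of Lemma 3.5)

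Since $\max_i v(i)\le\mathrm{OPT}\le n\max_i v(i)$, some iteration has $\mathrm{OPT}\le B\le2\,\mathrm{OPT}$. Consider that iteration, and take $Q$ from Lemma 3.4.

By Lemma 3.2, $Q\setminus X$ has a partition into at most $(1+\delta)m$ typed bins. Add empty bins until the number of bins of each type is a multiple of $s$. This adds at most $P(s-1)\le\delta m$ bins, so Step 3 examines the resulting vector $(m_p)$. For this vector:

- There are at least $|Q\cap G_g|$ slots for $G_g$. So Step (a) collects value at least $v(Q\cap G_g)$ from each group.
- The partition gives a feasible assignment of $Q\cap Z$. So Step (b) collects at least $v(Q\cap Z)-2(1+2\delta)m\theta\ge v(Q\cap Z)-5\delta\,\mathrm{OPT}$.
- Step (c) adds all of $X$, using at most $\delta m$ bins.

Altogether, at most $(1+3\delta)m$ disjoint bins hold value at least $v(Q)-5\delta\,\mathrm{OPT}\ge(1-6\delta)\mathrm{OPT}$. By Observation 2.1, the recorded solution has value at least
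$$\frac{1-6\delta}{1+3\delta}\,\mathrm{OPT}\ge(1-9\delta)\,\mathrm{OPT}.$$

For the running time, there are $O(\log n)$ choices of $B$, and $V_r$ is empty once $(1+\delta)^r>m/\delta$. As $s>\delta m/P$, each $m_p$ takes at most $2P/\delta$ values. So Step 3 examines at most $(2P/\delta)^P$ vectors, each in time polynomial in $|\mathcal I|$ and $P$. ∎

This completes the proof of Theorem 1.1.

## 5 Iterative Randomized Rounding

We now prove Theorem 1.2. For $S\subseteq I$, the configuration LP has a variable $x_C\ge0$ for each configuration $C\subseteq S$, including $C=\emptyset$:
$$\mathrm{LP}(S,\ell):\qquad\max\sum_C v(C)\,x_C\quad\text{s.t.}\quad\sum_C x_C=\ell,\qquad\sum_{C\ni i}x_C\le1\quad(i\in S).$$
Its optimum is at least $\mathrm{OPT}(S,\ell)$.

Fleischer et al. [11] showed that this LP has an FPTAS whenever the single-bin problem has one. Knapsack with a cardinality constraint has an FPTAS [5]. So a $(1-\delta)$-approximate solution can be found in time $(|\mathcal I|/\delta)^{O(1)}$. This gives the running time in Theorem 1.2 and is used for nothing else.

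Let $N=1/\delta$, $q=\lfloor\delta m\rfloor$, $\ell_j=m-jq$ and $\alpha_j=\ell_j/m$. When $\delta m$ is an integer, the following is exactly the algorithm of [8].

---

**Algorithm 2: Iterative Randomized Rounding [8]**

Let $S_0=I$. For $j=0,\dots,N-1$:

1. Compute a $(1-\delta)$-approximate solution $x$ of $\mathrm{LP}(S_j,\ell_j)$.
2. Draw $q$ configurations independently, each equal to $C$ with probability $x_C/\ell_j$.
3. Remove their items from $S_j$ to obtain $S_{j+1}$.

Return the $Nq\le m$ drawn configurations.

---

**Main Lemmas.** Assume $m\ge\exp(N^5)$. For $N\ge10$ we have $\ln P=2N^3\ln(2N^3+1)\le2N^4$, and hence
$$m\ge36P^3\delta^{-5}.\tag{2}$$

Let $S^*$ be the set of items of an optimal solution, and let $\tau=3P/(\delta m)$. Call $u:I\to\mathbb R_{\ge0}$ *flat* if $u(I)\le1$ and $u(C)\le\tau$ for every configuration $C$.

The first lemma says that a few flat functions certify that a subset of $S^*$ needs few bins.

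**Lemma 5.1.** *There is a family $\mathcal U$ of at most $3P$ flat functions with the following property. Let $\alpha\in(0,1]$, and let $T\subseteq S^*$ satisfy $u(T)\le\alpha+\delta$ for all $u\in\mathcal U$. Then some subset of $T$ of value at least $v(T)-3\delta\,\mathrm{OPT}$ fits in $(\alpha+5\delta)m$ bins.*

The second lemma supplies such subsets among the items that the algorithm has not yet packed.

**Lemma 5.2.** *Using auxiliary coins, one can define random sets $T_j\subseteq S^*\cap S_j$ for $0\le j<N$ such that $\Pr(i\in T_j)=\alpha_j$ for all $i\in S^*$, and $\operatorname{Var}u(T_j)\le m\tau^2+N\tau$ for every flat $u$.*

Together they show that the remaining instance keeps its share of the optimum.

**Lemma 5.3.** *For $0\le j<N$ we have $\mathbb E[\mathrm{OPT}(S_j,\ell_j)]\ge(\alpha_j-9\delta)\mathrm{OPT}$.*

### 5.1 The proof of Lemma 5.1

Let $\theta=\delta\,\mathrm{OPT}/m$ and $K=\{i\in S^*:v(i)\ge\theta\}$, so $|K|\le m/\delta\le L\delta m$. Apply Lemma 3.2 to $K$, and partition $S^*\setminus X$ into typed bins. Let $m_p$ be the number of bins of type $p$, and let $Z_p$ be the set of their items outside $K$. Then
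$$\sum_p m_p\le(1+\delta)m,\qquad|G_g|\le\sum_p m_p\,p_g,\qquad|Z_p|\le m_pk_p,\qquad w(Z_p)\le m_pc_p.\tag{3}$$

Consider the functions $\mathbf 1_{G_g}$, $\mathbf 1_{Z_p}$ and $w\cdot\mathbf 1_{Z_p}$. There are at most $L+2P\le3P$ of them. Apply Lemma 2.2 to each one with $t=1/\tau=\delta m/(3P)$, and let $Y$ be the union of $X$ and all the peeled sets. Then $Y$ fits in $2\delta m$ bins. For each of these functions $f$ with $f(I)>0$, put $f\cdot\mathbf 1_{I\setminus Y}/f(I)$ in $\mathcal U$. It is flat by Lemma 2.2.

Now let $T$ be as in the lemma, and put $T'=T\setminus Y$ and $\beta=\alpha+\delta$. Then $f(T')\le\beta f(I)$ for each of the functions $f$. Open $\lceil\beta m_p\rceil$ bins of each type $p$. By (2) and (3), their number is
$$M\le\beta(1+\delta)m+P\le(\alpha+3\delta)m .$$

By (3), these bins have at least $\beta|G_g|\ge|T'\cap G_g|$ slots for $G_g$, so all of $T'\cap K$ can be placed.

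Spread each item of $T'\cap Z_p$ evenly over the bins of type $p$. Since $|T'\cap Z_p|\le\beta m_pk_p$ and $w(T'\cap Z_p)\le\beta m_pc_p$, this is a fractional assignment of all of $T'\setminus K$. Lemma 3.3 makes it integral at a loss of at most $2M\theta\le3\delta\,\mathrm{OPT}$. Finally, $T\cap Y$ fits in $2\delta m$ further bins. ∎

### 5.2 The proof of Lemma 5.2

We use the Efron–Stein inequality in the following form (see [3, Chapter 3]). If a function of independent random variables changes by at most $d_r$ when only the $r$-th variable changes, then its variance is at most $\sum_r d_r^2$.

Let $T_0=S^*$. For $j\le N-2$, condition on everything that precedes the draws of iteration $j$, including earlier coins. An item $i\in S_j$ lies in a single draw with probability at most $1/\ell_j$. So it stays in $S_{j+1}$ with some probability
$$\pi_i\ge\rho:=1-q/\ell_j=\alpha_{j+1}/\alpha_j>0 .$$

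For each $i\in T_j$, toss a coin with success probability $\rho/\pi_i$, independently of the other coins and of the draws. Let $T_{j+1}$ consist of the items of $T_j\cap S_{j+1}$ whose coins succeed. Each item of $T_j$ is kept with conditional probability exactly $\rho$. By induction, $\Pr(i\in T_j)=\alpha_j$ for $i\in S^*$.

Let $u$ be flat. The conditional mean of $u(T_{j+1})$ is $\rho\,u(T_j)$. Changing one draw changes $u(T_{j+1})$ by at most $\tau$. Changing the coin of $i$ changes it by at most $u(i)$, and $u(i)\le\tau$ because $\{i\}$ is a configuration. So the conditional variance is at most $q\tau^2+\sum_i u(i)^2\le q\tau^2+\tau$. By the law of total variance,
$$\operatorname{Var}u(T_{j+1})\le\rho^2\operatorname{Var}u(T_j)+q\tau^2+\tau .$$
Since $\rho\le1$, $\operatorname{Var}u(T_0)=0$ and $Nq\le m$, the bound follows. ∎

### 5.3 The proof of Lemma 5.3

Write $\alpha=\alpha_j$, and let $\mathcal E$ be the event that $u(T_j)\le\alpha+\delta$ for all $u\in\mathcal U$. By Lemma 5.2, each $u(T_j)$ has mean at most $\alpha$ and variance at most $m\tau^2+N\tau\le12P^2/(\delta^2m)$. Chebyshev's inequality, a union bound and (2) give
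$$1-\Pr(\mathcal E)\le3P\cdot\frac{12P^2}{\delta^4m}\le\delta .$$

As $\mathbb E[v(T_j)]=\alpha\,\mathrm{OPT}$ and $v(T_j)\le\mathrm{OPT}$, we get $\mathbb E[\mathbf 1_{\mathcal E}\,v(T_j)]\ge(\alpha-\delta)\mathrm{OPT}$. On $\mathcal E$, Lemma 5.1 and Observation 2.1 give
$$\mathrm{OPT}(S_j,\ell_j)\ge\frac{\alpha}{\alpha+5\delta}\bigl(v(T_j)-3\delta\,\mathrm{OPT}\bigr).$$
Outside $\mathcal E$ the left side is non-negative. Therefore
$$\mathbb E[\mathrm{OPT}(S_j,\ell_j)]\ge\frac{\alpha(\alpha-4\delta)}{\alpha+5\delta}\,\mathrm{OPT}\ge(\alpha-9\delta)\,\mathrm{OPT}.\qquad∎$$

### 5.4 Approximation Ratio (Proof of Theorem 1.2)

Fix $j$ and let $r=N-j$. Then $\ell_j\ge r\delta m\ge rq$, so $\alpha_j\ge r\delta$ and $q/\ell_j\le1/r$.

Given the LP solution $x$ of iteration $j$, let $a_i=\frac q{\ell_j}\sum_{C\ni i}x_C\le1/r$. Item $i\in S_j$ is packed in this iteration with probability
$$1-(1-a_i/q)^q\ge1-e^{-a_i}\ge a_i(1-a_i)\ge a_i(1-1/r).$$
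Moreover, $\sum_i v(i)a_i\ge\frac q{\ell_j}(1-\delta)\,\mathrm{OPT}(S_j,\ell_j)$. For $r\ge11$, Lemma 5.3 and the bound $\delta\le1/r$ now give
$$\mathbb E[v(S_j\setminus S_{j+1})]\ge\frac qm\Bigl(1-\frac1r\Bigr)^2\Bigl(1-\frac9r\Bigr)\mathrm{OPT}\ge\frac qm\Bigl(1-\frac{11}r\Bigr)\mathrm{OPT}.$$
For $r<11$ the last expression is negative, so it is a valid lower bound for every $r$.

Let $W$ be the value of the returned solution. Sum over $r=1,\dots,N$, using $Nq/m\ge1-N/m\ge1-\delta$ and $q/m\le\delta$:
$$\mathbb E[W]\ge\Bigl(1-\delta-11\delta\sum_{r=1}^N\frac1r\Bigr)\mathrm{OPT}\ge\bigl(1-12\delta\ln(e/\delta)\bigr)\mathrm{OPT}.$$

For the second assertion, let $N=\lfloor\varepsilon^{-6}\rfloor$ with $\varepsilon<0.1$. Then $m\ge\exp(\varepsilon^{-30})\ge\exp(N^5)$, and $12\delta\ln(e/\delta)\le24\sqrt\delta\le\varepsilon/2$. Markov's inequality, applied to the non-negative variable $\mathrm{OPT}-W$, shows that $W\ge(1-\varepsilon)\mathrm{OPT}$ with probability at least $1/2$. ∎
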